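\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator*{\avg}{avg}

\title{The Approximability of Team Orienteering in the Euclidean Plane, Doubling Metrics, and Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives tight approximation thresholds for the Team Orienteering Problem (TOP) on geometric inputs. In TOP, each of $k$ vehicles travels between prescribed endpoints within a length budget, and the goal is to maximize the total prize of the customers visited. For one vehicle, approximation schemes are known in the Euclidean plane and in doubling metrics. For an unbounded number of vehicles, the best known ratio there is $1-1/e-\eps$, obtained by treating the problem as maximum coverage. We prove that this ratio cannot be improved. Achieving $1-1/e+\eps$ is NP-hard in the Euclidean plane when the vehicles share their endpoints and have a constant number of different budgets. It is also NP-hard for identical vehicles making closed tours from one depot, both in planar graphs and in metrics of doubling dimension at most $8$ with polynomially bounded distances. On the positive side, we give a quasi-polynomial time approximation scheme (QPTAS) for graphs of bounded treewidth with quasi-polynomially bounded integer budgets. It implies a QPTAS for identical vehicles in doubling and minor-free metrics when the budget may be exceeded by a factor of $1+\eps$.
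\end{abstract}

\section{Introduction}
When a fleet is too small to serve everyone, a planner has to choose which customers to visit as well as the routes. The standard model for this is the Team Orienteering Problem (TOP), named by Chao, Golden, and Wasil \cite{CGW}. The input is an undirected graph $G=(V,E)$ with edge lengths (or a finite metric), a prize $\pi(v)\ge 0$ for each of its $n$ vertices, and $k$ vehicles. Vehicle $i$ has a start $s_i$, an end $t_i$, and a budget $B_i\ge d(s_i,t_i)$, where $d$ denotes distance. A \emph{route} for it is an $s_i$--$t_i$ walk of length at most $B_i$. We seek one route per vehicle so that the total prize of the visited vertices is maximum; each prize counts once. Vertices of positive prize are called \emph{customers}.

The problem has two common versions. In the version of \cite{CGW} the vehicles are \emph{identical}: they have the same $s$, $t$, and $B$. In the \emph{heterogeneous} version they may differ \cite{Blum,Xu}. The case $k=1$ is the orienteering problem. A $\beta$-approximation for it ($\beta\le 1$) gives ratio $1-e^{-\beta}$ for identical vehicles by choosing routes greedily \cite{Blum}. It gives ratio $(1-1/e)\beta-\eps$ for heterogeneous vehicles by the separable assignment algorithm of Fleischer et al.\ \cite{FGMS}.

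Orienteering has a PTAS in the Euclidean plane \cite{CH}, also with arbitrary prizes and both endpoints prescribed \cite{BS}. For unit prizes it has a QPTAS in doubling metrics of quasi-polynomial aspect ratio \cite{RS}. So TOP has ratio $1-1/e-\eps$ in both settings. The step from one vehicle to many uses no geometry at all, and one might expect to do better. To our knowledge the following was open.

\medskip\noindent
\textbf{Question.} In metrics where one vehicle can be routed almost optimally, does TOP have an approximation scheme, or at least a ratio better than $1-1/e$?
\medskip

The answer is no in both settings. We begin with the plane.

\begin{theorem}\label{thm:plane}
For any $\eps>0$, given an instance of TOP in the Euclidean plane with unit prizes, it is NP-hard to distinguish whether all customers can be visited or at most a $(1-1/e+\eps)$ fraction of them. This holds when coordinates and budgets are polynomially bounded integers, all vehicles have the same start and the same end, and the number of distinct budgets depends only on $\eps$. It also holds with one budget, one end, and a number of distinct starts depending only on $\eps$.
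\end{theorem}

We then show that in slightly more general metrics the vehicles need not differ at all.

\begin{theorem}\label{thm:identical}
For any $\eps>0$, given an instance of TOP with identical vehicles, $s=t$, and customers of unit prize, it is NP-hard to distinguish whether all customers can be visited or at most a $(1-1/e+\eps)$ fraction of them. This holds for each of the following classes:
\begin{enumerate}
\item[(a)] metrics of doubling dimension at most $8$ with polynomially bounded integer distances;
\item[(b)] planar graphs with integer lengths written in binary.
\end{enumerate}
\end{theorem}

Thus $1-1/e$ is the exact polynomial-time threshold for heterogeneous TOP in the plane. It is also the exact quasi-polynomial-time threshold for identical vehicles and unit prizes in class (a), unless NP has randomized quasi-polynomial time algorithms. For graphs of bounded treewidth the answer to the question is positive.

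\begin{theorem}\label{thm:tw}
Consider TOP on a graph with positive integer lengths and a given tree decomposition of width $\omega$, where the vehicles have the same start, the same end, and budgets at most $B$. For any $\eps>0$, a $(1-\eps)$-approximate solution can be found in time $(nB)^{O(\omega^2\log^2(n/\eps)/\eps)}$.
\end{theorem}

Together with known embeddings, this shows that the hardness in Theorem \ref{thm:identical} depends on the budget being exact.

\begin{theorem}\label{thm:aug}
Fix $\eps>0$. For TOP with identical vehicles in a metric of bounded doubling dimension, or in a graph excluding a fixed minor, a randomized quasi-polynomial time algorithm finds $k$ walks from $s$ to $t$, each of length at most $(1+\eps)B$, whose expected prize is at least $1-\eps$ times the optimum for budget $B$.
\end{theorem}

\subsection{Related Works}
For general metrics, Blum et al.\ \cite{Blum} gave the first constant ratio for orienteering and proved it APX-hard. The ratio was improved to $1/3$ by Bansal et al.\ \cite{BBCM} and to $1/2-\eps$ by Chekuri et al.\ \cite{CKP}. The resulting ratio for identical vehicles is $1-e^{-1/2}-\eps$; see Xu et al.\ \cite{Xu} for extensions and D'Angelo et al.\ \cite{DDDD} for a capacitated version. We know of no earlier hardness of approximation for TOP beyond what it inherits from one vehicle.

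For Euclidean space, the PTAS of Chen and Har-Peled \cite{CH} was made faster by Gottlieb et al.\ \cite{GKR} and extended to capacities by Bock and Sanit\`a \cite{BS}. Ren and Salavatipour \cite{RS} solved orienteering exactly on graphs of bounded treewidth. For doubling dimension $\kappa$ and aspect ratio $\Phi$, their scheme runs in time $n^{O((\log\Phi/\eps)^{2\kappa+1})}$. Several other problems with many vehicles do have approximation schemes. Becker and Paul \cite{BP} gave a PTAS for minimizing the makespan on trees, and Jayaprakash and Salavatipour \cite{JS} gave a QPTAS for capacitated vehicle routing in bounded treewidth and doubling metrics.

On the hardness side, the threshold $1-1/e$ for maximum coverage is due to Feige \cite{Feige}. Bhore et al.\ \cite{BCM} recently proved hardness $1-1/e+\eps$ for coverage by unit boxes, in a dimension that grows as $\eps$ decreases. Zhao and Xiao \cite{ZX} ruled out a constant ratio for orienteering with time windows, using laminar windows on an ultrametric. Our instances have no time windows; the budgets are the only constraints.

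\subsection{Overview of our technique}
One would like to reduce from maximum coverage by drawing a track for every set. The obstacle is that a vehicle can change tracks wherever two of them share a customer. We control this through the \emph{slack} of a vehicle, the part of its budget left for detours. There are $M$ levels of vehicles, travelling along parallel lanes. Those with more slack are fewer, sweep wider blocks of lanes, and may change blocks more often. We call this abstraction a \emph{server system}.

A server system is highly structured, and the main step is to show that it can still simulate an $M$-partite hypergraph. Each block represents a vertex. We vary the way blocks of adjacent levels are paired so often that the levels gain almost nothing by coordinating. Any strategy can then be decoded into a random vertex set with nearly the same size and coverage. Classes of servers moving on nested time scales appear in the lower bounds of Gupta et al.\ \cite{GKP} for weighted $k$-server. The pattern of blocks and windows resembles the rectangle families of Pach and Tardos \cite{PT} and the layers of the PCP of Dinur et al.\ \cite{DGKR}.

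In the plane, moving sideways by $y$ while advancing by $x\gg y$ costs about $y^2/2x$ of slack. This lets us draw a server system with one budget per level. Identical vehicles need another idea, since each would prefer the largest slack. We place many copies of the system in series, at geometrically decreasing scales. A vehicle that travels farther has less slack, so its level in a copy is determined by how far beyond that copy it turns around. Each vehicle plays different levels in different copies, and on average no level can be oversupplied. Geometric scales of slack are also used in the algorithms for distance-constrained routing in \cite{NR,FS}.

For bounded treewidth we adapt the grouping and shifting of partial tours of Jayaprakash and Salavatipour \cite{JS}, which builds on linear grouping for bin packing \cite{FL}. They bucket partial tours by size and add sampled tours to cover what the shift displaces. We bucket by prize and sort by length, so what the shift displaces has little prize and can be discarded.

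\section{Preliminaries}
We write $\opt$ for the optimum prize, $[m]$ for $\{1,\dots,m\}$, and $\avg$ for a uniform average. A metric has doubling dimension at most $\kappa$ if every ball can be covered by $2^\kappa$ balls of half its radius. Throughout the reductions, $\eta\in(0,1/10)$ is a fixed constant.

A \emph{label cover} instance is a biregular bipartite graph with sides $U,V$, alphabets $\Sigma_U,\Sigma_V$, and a map $\mathrm{pr}_{uv}:\Sigma_U\to\Sigma_V$ for each edge $uv$. A labelling $\ell$ satisfies $uv$ if $\mathrm{pr}_{uv}(\ell(u))=\ell(v)$.

\begin{lemma}[\cite{ALMSS,Raz}; see \cite{Feige}]\label{lem:lc}
For every $\delta>0$, it is NP-hard to distinguish whether some labelling satisfies all edges or every labelling satisfies at most a $\delta$ fraction. This holds with degrees and alphabet sizes bounded by a function of $\delta$.
\end{lemma}

We need a partite form of Feige's theorem that bounds the coverage of solutions of every size. Such a bound, without the partite structure, was used by Feige et al.\ \cite{FLT}. The first half of the proof below is Feige's argument, included for completeness. An \emph{$M$-partite hypergraph} has disjoint parts $W_1,\dots,W_M$ and edge set $F\subseteq W_1\times\dots\times W_M$. A vertex set \emph{misses} the edge $f=(f_1,\dots,f_M)$ if it contains no $f_a$.

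\begin{lemma}\label{lem:hyper}
There are integer constants $M\ge 12/\eta$ and $\Delta$ for which the following holds. Given an $M$-partite hypergraph and an even integer $K$, such that every degree is at most $|F|/(MK)$ and $|F|/(MK)\le\Delta$, it is NP-hard to distinguish between:
\begin{itemize}
\item[] \textbf{Yes:} some set with $K$ vertices in each part misses no edge;
\item[] \textbf{No:} for every $c\ge0$, every random vertex set of expected size at most $cMK$ misses, in expectation, at least an $(e^{-c}-5\eta)$ fraction of the edges.
\end{itemize}
\end{lemma}
\begin{proof}
Since $e^{-c}$ is convex and decreasing, a bound of this form for all deterministic sets implies the same bound for random sets. The bounds we prove are trivial for $c>1/\eta$, so assume $c\le1/\eta$.

\textbf{A set system.} Let $q=\lceil1/\eta\rceil+1$, $b=q/\eta^2$, and $\delta=\eta/(qb)^2$. Take two disjoint copies of an instance of Lemma \ref{lem:lc}, so that $K=|U|$ is even. An element is a tuple $(v,u_1,\dots,u_q,x)$, where $v\in V$, each $u_i$ is a neighbor of $v$, and $x:\Sigma_V\to[q]$. For $u\in U$ and $\ell\in\Sigma_U$, the set $S_{u,\ell}$ contains this element if $u_i=u$ and $x(\mathrm{pr}_{uv}(\ell))=i$ for some $i$.

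Let $Z$ be the number of elements; then $Z/K=O(1)$. In a random element each $u_i$ is uniform in $U$, so every set has size at most $Z/K$. In particular $Z\ge K$. Every element is in at most $r=q|\Sigma_U|$ sets. If $\ell$ satisfies all edges, the $K$ sets $S_{u,\ell(u)}$ cover every element: take $i=x(\ell(v))$.

Suppose instead that no labelling satisfies more than a $\delta$ fraction. Take any $cK$ sets, and let $L(u)$ be the list of labels $\ell$ with $S_{u,\ell}$ among them. Call $(v,u_1,\dots,u_q)$ \emph{bad} if some $|L(u_i)|>b$, or if the projections to $v$ of $L(u_i)$ and $L(u_j)$ intersect for some $i\ne j$. The first event has probability at most $qc/b\le\eta$.

For the second, label each $u$ randomly from its list, and label each $v$ by projecting a random label from the list of a random neighbor (arbitrarily, when a list is empty). This satisfies at most a $\delta$ fraction of the edges. Hence, for fixed $i\ne j$, the probability that both lists have size at most $b$ and their projections intersect is at most $b^2\delta$. So a tuple is bad with probability at most $2\eta$.

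For any other tuple, a random $x$ gives an uncovered element with probability at least $(1-1/q)^{\sum_i|L(u_i)|}$. By convexity the uncovered fraction is at least
\begin{equation}\label{eq:feige}
(1-1/q)^{qc}-2\eta\ \ge\ e^{-c}e^{-c/(q-1)}-2\eta\ \ge\ e^{-c}-3\eta .
\end{equation}

\textbf{Making it partite.} Let $M=\lceil 12r^2/\eta\rceil$. Each part gets a copy of every set. For each element, with sets $S_1,\dots,S_{r'}$ in some fixed order, and each permutation $\alpha$ of $[M]$, create an edge. It uses the copy of $S_i$ in part $\alpha(i)$, and a new vertex of degree one in each remaining part. Then $|F|=Z\cdot M!$, and each degree is at most $(M-1)!\,Z/K=|F|/(MK)=O(1)$. In the Yes case, take the cover in every part.

In the No case, let $A$ have $cMK$ vertices, and let $y_S$ be the fraction of the copies of $S$ that lie in $A$. Then $\sum_S y_S\le cK$. The distribution of $(\alpha(1),\dots,\alpha(r'))$ is within total variation distance $r^2/M\le\eta$ of independent uniform values. So, up to an error of $\eta$, the copies of sets in $A$ miss a random edge with the probability that a random element is uncovered when each $S$ is chosen independently with probability $y_S$. By \eqref{eq:feige} and convexity, the latter is at least $e^{-c}-3\eta$. The new vertices in $A$ meet at most a fraction $cMK/|F|\le c/(M-1)!\le\eta$ of the edges.
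\end{proof}

\section{Hardness of TOP in the Euclidean Plane}
The proof of Theorem \ref{thm:plane} has two steps. We turn the hypergraph of Lemma \ref{lem:hyper} into a server system, and then draw that system in $\RR^2$.

\subsection{Server Systems}
\begin{definition}\label{def:system}
A \textbf{server system} has a set $\Lambda$ of \textbf{lanes}, \textbf{steps} $1,\dots,T$, and a set of $N$ \textbf{requests}, each a pair (step, lane). For each \textbf{level} $a\in[M]$ it also has the following.
\begin{enumerate}
\item A partition of the steps into intervals, called \textbf{$a$-windows}. The $1$-windows are single steps, and for $a<M$ every $a$-window lies inside an $(a+1)$-window.
\item For each $a$-window, a partition of $\Lambda$ into (possibly empty) \textbf{$a$-blocks}. For $a<M$, every $a$-block is a union of $(a+1)$-blocks of the enclosing $(a+1)$-window.
\item A positive integer \textbf{quota} $n_a$, which is a multiple of $n_1$.
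\end{enumerate}
We require that $n_1$ is even, and that at each step every $1$-block contains at most $N/(Mn_1T)$ requests.
\end{definition}

\begin{definition}
A \textbf{level-$a$ server} chooses one $a$-block in each $a$-window, and serves all requests in that window and block. A fleet with $k_a$ servers of level $a$ has \textbf{load} $\frac1M\sum_a k_a/n_a$. The system is \textbf{complete} if some fleet with $k_a=n_a$ for all $a$ serves every request. It is \textbf{sound} if, for every $c$, every fleet of load $c$ leaves at least an $(e^{-c}-8\eta)$ fraction of the requests unserved.
\end{definition}

For a step $\tau<T$, let $b(\tau)$ be the largest level that has a window ending at $\tau$. Thus $\tau$ and $\tau+1$ are in the same $a$-window exactly when $b(\tau)<a$.

\subsection{A System with Fixed Blocks}
In the plane the lanes will be parallel lines, and the blocks will be clusters of nearby lines. So the blocks must be the same in all windows. What changes between windows is the vertex that a block represents.

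\begin{lemma}\label{lem:fixed}
From an instance of Lemma \ref{lem:hyper} we can build in polynomial time a server system that is complete in the Yes case and sound in the No case. Its lanes are the tuples $(x_1,\dots,x_M)\in X^M$ for a set $X$, and in every $a$-window the $a$-blocks are obtained by fixing $x_1,\dots,x_a$.
\end{lemma}
\begin{proof}
Let $\zeta=\eta/M$ and $Z=(1+1/\zeta)^\Delta$. Add isolated vertices so that all parts have the same prime size $p\ge Z/\zeta$, and identify each part with $\FF_p$. Let $X=\FF_p^4\times\FF_p$. For a \emph{key} $\alpha=(\alpha',\alpha'')\in\FF_p^4\times\FF_p$, define
\[
h_\alpha(y,z)=z+\langle\alpha',y\rangle+\alpha'',\qquad X_{\alpha,v}=\{x\in X: h_\alpha(x)=v\}.
\]
The set $X_{\alpha,v}$ has one point $(y,z_y)$ for each $y\in\FF_p^4$. For fixed $v$ and a random key, the $z_y$ are uniform and pairwise independent. This gives the usual sampling property \cite{CG}:
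\begin{quote}
$(*)$ For every $Y\subseteq X$, the density of $Y$ in $X_{\alpha,v}$ has mean $|Y|/|X|$ and variance at most $p^{-4}$.
\end{quote}

The steps are the tuples of keys $(\alpha_M,\dots,\alpha_1)$ in lexicographic order. An $a$-window fixes $\alpha_{\ge a}=(\alpha_M,\dots,\alpha_a)$. At a given step, lane $(x_1,\dots,x_M)$ is requested if
\[
(h_{\alpha_1}(x_1),\dots,h_{\alpha_M}(x_M))\in F .
\]
Set $n_a=Kp^{5a-1}$. We have $N=T|F|p^{4M}$. At any step a $1$-block has at most $p^{4(M-1)}|F|/(MK)=N/(Mn_1T)$ requests, as required. The size is polynomial because $M$ is constant.

\textbf{Completeness.} Let $A$ be the set from the Yes case. In each $a$-window, exactly $n_a$ blocks have $h_{\alpha_a}(x_a)\in A\cap W_a$. Choosing these blocks serves every request.

\textbf{Soundness.} Fix a fleet of load $c$. Let $\chi_a(x_{\le a},\alpha_{\ge a})$ be $1$ if a level-$a$ server chooses block $x_{\le a}$ in window $\alpha_{\ge a}$, and $0$ otherwise. For $f\in F$, put $g_{M+1}=1$ and
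\[
g_a(x_{<a},\alpha_{\ge a};f)=\avg_{x_a\in X_{\alpha_a,f_a}}\bigl(1-\chi_a(x_{\le a},\alpha_{\ge a})\bigr)\,g_{a+1}(x_{\le a},\alpha_{>a};f).
\]
The fraction of unserved requests is the average of $g_1$ over all steps and all $f$.

For $a=M+1,\dots,1$ and every $(x_{<a},\alpha_{\ge a})$, we define a random set $A_a\subseteq W_a\cup\dots\cup W_M$, starting with $A_{M+1}=\emptyset$. Let $\hat g_a(x_{<a},\alpha_{\ge a};f)$ be the probability that $A_a$ misses $f$. We will show that, with all $x_i$ and $\alpha_i$ independent and uniform,
\begin{align}
\EE|\hat g_a-g_a|&\le\EE|\hat g_{a+1}-g_{a+1}|+2\zeta\quad\text{for every }f\in F,\label{eq:err}\\
\EE|A_a|&\le\EE|A_{a+1}|+Kk_a/n_a+\zeta.\label{eq:size}
\end{align}

Fix $x_{<a}$ and $\alpha_{>a}$, omit them from the notation, and write $x=x_a$ and $\alpha=\alpha_a$. For $v\in W_a$, the \emph{signature} of $x$ at $v$ is the vector
\[
\bigl(\lfloor\hat g_{a+1}(x;f)/\zeta\rfloor\bigr)_{f\in F:\,f_a=v}.
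\]
It takes at most $Z$ values and does not depend on $\alpha$. Let $\delta_{\alpha,v}$ be the $\ell_1$ distance between its distributions for $x$ uniform in $X$ and for $x$ uniform in $X_{\alpha,v}$. Applying $(*)$ to each signature gives $\EE_\alpha\,\delta_{\alpha,v}\le Z/p^2\le\zeta/p$.

For $x\in X$, consider the points of $X_{\alpha,v}$ that have the same signature at $v$ as $x$. Let $\psi_{\alpha,v}(x)$ be the fraction of them with $\chi_a=1$, or $0$ if there are no such points. To sample $A_a$, choose $x\in X$ uniformly, sample the set $A_{a+1}$ belonging to $x$, and add each $v\in W_a$ independently with probability $\psi_{\alpha,v}(x)$.

To prove \eqref{eq:err}, let $v=f_a$ and compare
\[
\hat g_a=\avg_{x\in X}\,(1-\psi_{\alpha,v}(x))\,\hat g_{a+1}(x;f)
\qquad\text{with}\qquad
g'=\avg_{x\in X_{\alpha,v}}(1-\chi_a(x,\alpha))\,\hat g_{a+1}(x;f).
\]
Round $\hat g_{a+1}$ down to a multiple of $\zeta$ in both expressions. This decreases each by an amount in $[0,\zeta]$. The rounded value depends only on the signature, so in the second expression we may now replace $\chi_a$ by $\psi_{\alpha,v}$ without changing it. Both expressions are then averages of the same $[0,1]$-valued function of the signature. Hence $|\hat g_a-g'|\le\zeta+\delta_{\alpha,v}$. Also
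\[
|g'-g_a|\le\avg_{x\in X_{\alpha,v}}|\hat g_{a+1}(x;f)-g_{a+1}(x;f)|.
\]
The terms on the right do not depend on $\alpha$. So by $(*)$ the expectation of the right side over $\alpha$ is the same average taken over all of $X$. This proves \eqref{eq:err}.

The expected number of vertices added from $W_a$ is
\[
\sum_v\avg_{x\in X}\psi_{\alpha,v}(x)\le\sum_v\Bigl(\avg_{x\in X_{\alpha,v}}\chi_a(x,\alpha)+\delta_{\alpha,v}\Bigr)=p\avg_{x\in X}\chi_a(x,\alpha)+\sum_v\delta_{\alpha,v}.
\]
In each window at most $k_a$ of the $p^{5a}$ blocks are chosen. Averaging over $x_{<a}$ and the keys therefore gives at most $k_a/p^{5a-1}+\zeta$, which proves \eqref{eq:size}.

Summing over the levels, $\EE|\hat g_1-g_1|\le2\eta$ and $\EE|A_1|\le cMK+\eta\le(c+\eta)MK$. Apply the No case of Lemma \ref{lem:hyper} to $A_1$ at a random step. The unserved fraction is at least $e^{-c-\eta}-5\eta-2\eta\ge e^{-c}-8\eta$.
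\end{proof}

\subsection{Drawing the System in the Plane}
Take the system of Lemma \ref{lem:fixed} and identify $X$ with $\{0,\dots,q-1\}$, where $q=|X|$. Put
\[
\nu=13(N+T+q),\qquad\theta_a=\nu^{4^a},\qquad\gamma_a=\frac1{\nu\theta_a^3},
\]
so that $\theta_{a+1}=\theta_a^4$. Lane $x$ gets height $y(x)=\sum_a x_a/\theta_a\in[0,1]$. Two lanes in the same $a$-block differ in height by at most $2q/\theta_{a+1}$. Two lanes in different $a$-blocks first differ at a coordinate $a'\le a$, so their heights differ by at least $1/\theta_{a'}-2q/\theta_{a'+1}\ge1/(2\theta_a)$.

The steps get horizontal positions $\xi(1)=2\theta_{M+1}$ and $\xi(\tau+1)=\xi(\tau)+\theta_{b(\tau)+1}$. Let $L=\xi(T)+\theta_{M+1}$. Request $(\tau,x)$ becomes a customer at $(\xi(\tau),y(x))$. All vehicles go from $s=(0,0)$ to $t=(L,0)$. For each level $a$ there are $n_a$ vehicles with budget $L+\gamma_a$.

\begin{lemma}\label{lem:draw}
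A set of customers can be visited by a route of length at most $L+\gamma_a$ if and only if one level-$a$ server can serve all the corresponding requests.
\end{lemma}
\begin{proof}
The \emph{excess} of a segment with displacement $(u,w)$ is $\sqrt{u^2+w^2}-u\ge0$. The length of an $s$--$t$ route is $L$ plus the excesses of its segments. The excess is at most $|w|$ if $u\ge0$, and at most $w^2/(2u)$ if $u>0$.

Given a server, visit its requests in order of their steps. A segment inside an $a$-window stays in one $a$-block, so its excess is at most $2q/\theta_{a+1}$. Every other segment has $u\ge\theta_{a+1}$ and $|w|\le1$, so its excess is at most $1/(2\theta_{a+1})$. The total is at most $2q(N+1)/\theta_a^4\le\nu^2/\theta_a^4\le\gamma_a$.

Conversely, suppose a route visits two customers in the same $a$-window and in different $a$-blocks. Their displacement has $|u|\le T\theta_a$ and $1/(2\theta_a)\le|w|\le1$. Shortcut the route to these two customers. Its length still exceeds $L$ by at least
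\[
\sqrt{u^2+w^2}-|u|\ \ge\ \frac{w^2}{2|u|+1}\ \ge\ \frac1{12T\theta_a^3}\ >\ \gamma_a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Lemma \ref{lem:draw}, solutions correspond to fleets with $k_a=n_a$, which have load $1$. So all customers can be visited in the Yes case, and at most a $(1-1/e+8\eta)$ fraction in the No case. Take $\eta\le\eps/8$. Scaling by $\theta_{M+1}$ makes all coordinates and budgets polynomially bounded integers.

For the last statement, give every vehicle budget $L$ and start those of level $a$ at $(\gamma_a,0)$. Their total excess is again limited to $\gamma_a$, and their first segment still has $u\ge\theta_{M+1}$. So the proof of Lemma \ref{lem:draw} is unchanged.
\end{proof}

\section{Hardness of TOP with Identical Vehicles}
We now prove Theorem \ref{thm:identical}. The graph we build has $O(\sum_a n_a/n_1)$ length scales. For polynomially bounded lengths, we first need a system in which the quotas are within a constant factor of each other.

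\subsection{A System with Comparable Quotas}
Here each block represents a fixed vertex, and it is the nesting of the blocks that changes between windows.

\begin{lemma}\label{lem:sparse}
From an instance of Lemma \ref{lem:hyper} we can build in polynomial time a server system that is complete in the Yes case and sound in the No case, and in which every $n_a/n_1$ is bounded by a function of $\eta$.
\end{lemma}
\begin{proof}
Let $D=\lceil M^2/\eta^2\rceil$, $C_1=\{1\}$, and $C_{a+1}=[\Delta]\times C_a\times[D]$. The lanes are $W_M\times C_M$. The steps are the tuples $(\alpha_{M-1},\dots,\alpha_1)$ in lexicographic order, where $\alpha_a$ is a permutation of $C_{a+1}$. An $a$-window fixes $\alpha_{M-1},\dots,\alpha_a$; there is a single $M$-window.

The $a$-blocks are indexed by $W_a\times C_a$, and the $M$-blocks are single lanes. For $a<M$, the $a$-blocks of a window are formed as follows. Number the edges at each vertex. Take an $(a+1)$-block $(v,i)$ and write $\alpha_a(i)=(j,i',z)$. If $v$ has a $j$-th edge $f$, put this block into the $a$-block $(f_a,i')$ and call it an \emph{$f$-child} of that block. Otherwise put it into an arbitrary $a$-block, without calling it a child. Every block $(f_a,i')$ has exactly $D$ $f$-children.

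The only \emph{$f$-lane} of an $M$-block $(f_M,i)$ is the block itself. The $f$-lanes of $(f_a,i)$ are those of its $f$-children. At each step we request, for every $f\in F$, the $D^{M-1}$ $f$-lanes of $(f_1,1)$. A lane is an $f$-child for at most one $f$ at a given step, so $N=T|F|D^{M-1}$.

Set $n_a=K|C_a|$. At any step a $1$-block has at most $D^{M-1}|F|/(MK)=N/(Mn_1T)$ requests. In the Yes case, choosing all blocks $(v,i)$ with $v$ in the given vertex set serves every request.

For soundness, fix a fleet of load $c$ and take a random step. For $v\in W_a$, let $y(v)$ be the fraction of the blocks $(v,i)$ chosen by level-$a$ servers at that step. Then $\sum_v y(v)\le\sum_a k_a/|C_a|=cMK$. Let $g_a(f,i)$ be the fraction of the $f$-lanes of $(f_a,i)$ that lie in no chosen block of level $a$ or higher, and let $\bar g_a(f)=\avg_i g_a(f,i)$. These values depend only on the $a$-window, and $\bar g_M(f)=1-y(f_M)$.

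For $a<M$, the value $g_a(f,i)$ is $0$ if $(f_a,i)$ is chosen. Otherwise it is the average of $g_{a+1}(f,\cdot)$ over the $f$-children. Given the $(a+1)$-window, the indices of these children form a uniformly random $D$-subset of $C_{a+1}$. So their average has mean $\bar g_{a+1}(f)$ and variance at most $1/D$. However the choices of the servers depend on $\alpha_a$, it follows that
\[
\EE\,\bigl|\bar g_a(f)-(1-y(f_a))\,\bar g_{a+1}(f)\bigr|\le1/\sqrt D\le\eta/M.
\]
Hence the unserved fraction, which is $\EE\avg_f\bar g_1(f)$, is at least $\EE\avg_f\prod_a(1-y(f_a))-\eta$. The product is the probability that $f$ is missed when each $v$ is chosen independently with probability $y(v)$. By Lemma \ref{lem:hyper}, the unserved fraction is at least $e^{-c}-6\eta$.
\end{proof}

\subsection{Creating the Graph}
The construction applies to any server system. Let $R_0=0$, $R_a=(n_1+\dots+n_a)/n_1$, and $R=R_M$. Put
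\[
m=\lceil R/\eta\rceil,\qquad J=m+R+1,\qquad\rho=|\Lambda|,\qquad\lambda=15R\rho^2T.
\]
For $j\in[J]$ and $0\le i\le J$, put
\[
u_j=\lambda^{J-j},\qquad H_j=(3\rho-1)Tu_j,\qquad\sigma_i=H_{i+1}+\dots+H_J.
\]
Since $R\ge2$, for $0\le i<J$ and $j\in[J]$ we have
\begin{equation}\label{eq:scales}
\sigma_{i+1}\le\sigma_i/\lambda,\qquad\sigma_i\le2H_{i+1}\le6\rho Tu_{i+1},\qquad3\sigma_j<u_j.
\end{equation}

Every vertex has a horizontal position $\phi$. There are \emph{junctions} $z_0,\dots,z_J$ with $\phi(z_j)=H_1+\dots+H_j$. \emph{Stage} $j$ is the part of the graph between $z_{j-1}$ and $z_j$. It contains a \emph{bypass} edge $z_{j-1}z_j$ of length $H_j$. For $j>m$ it contains nothing else. For $j\le m$ it also contains a copy of the server system, made of \emph{layers}. A layer has one vertex per lane, all at the same position.

\begin{itemize}
\item \textbf{Layers.} Each step $\tau$, in order, gets a \emph{run} of $\rho$ \emph{service layers} spaced $u_j$ apart. One \emph{transfer layer} lies between the runs of $\tau$ and $\tau+1$. On each side of a run there is a gap of $\rho u_j$ to the next transfer layer or junction. In every service layer of step $\tau$, the lanes requested at $\tau$ are customers.

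\item \textbf{Lane edges.} Vertices of the same lane in consecutive layers are joined by an edge whose length is the difference of their positions. Each vertex of the last layer is joined to $z_j$ by an edge of length $\rho u_j$. Each vertex of the first layer is joined to $z_{j-1}$ by an edge of length $\rho u_j+3\sigma_{j+R}$. We call $3\sigma_{j+R}>0$ the \emph{entry fee}.

\item \textbf{Rungs.} For each step $\tau$, order the lanes so that all blocks at that step are intervals; this is possible because the blocks are nested. Use this order in the run of $\tau$ and in the transfer layer after it, and join consecutive vertices of each such layer by a \emph{rung}. In a service layer, the \emph{level} of a rung is the largest $a$ such that its two lanes share an $a$-block, or $0$ if there is none. In the transfer layer it is the maximum of this number and $b(\tau)$. A rung of level $0$ has length $u_j$, and a rung of level $a\ge1$ has length $3\sigma_{j+R_a}$.
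\end{itemize}

The depot is $s=t=z_0$, the budget is $B=2\phi(z_J)$, and there are $k=(m+R)n_1/2$ vehicles. The number of customers is $m\rho N$.

Rungs of level at least $a$ connect the lanes inside each $a$-block. They connect different $a$-blocks only in the transfer layers between $a$-windows, where they connect all lanes. So a walk that crosses the layers of a stage in order, using only such rungs, visits only customers whose requests one level-$a$ server can serve. Conversely, such a walk can visit all customers of the stage that belong to a given level-$a$ server, using at most $2\rho$ rungs per layer.

\subsection{Analysis}
A tour has \emph{type} $i$ if $z_i$ is the farthest junction it visits. Its \emph{legs} are the part up to its first visit to $z_i$ and the part after its last visit. The rest is its \emph{middle part}. Each leg has length at least $\phi(z_i)$, and $B=2\phi(z_i)+2\sigma_i$, so the slack of the tour is $2\sigma_i$. We say that type $i$ has \emph{level $a$ in stage $j$} if $R_{a-1}\le i-j<R_a$.

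\begin{lemma}\label{lem:yes}
If the system is complete, then $k$ tours of length at most $B$ visit all customers.
\end{lemma}
\begin{proof}
Use $n_1/2$ tours of each type $i\in[m+R]$. In a stage $j\le m$, exactly $n_a/n_1$ of these types have level $a$, so $n_a$ legs have level $a$. Let these legs imitate the $n_a$ level-$a$ servers of a fleet that serves every request, the return legs in reverse. A leg takes the bypass in all other stages.

A tour of type $i$ enters at most $R$ copies on each leg. In each it pays one entry fee and uses at most $2\rho T(\rho+1)$ rungs, which is at most $5\rho^2T$ charges. If its level in stage $j$ is $a$, then $j+R_a\ge i+1$, so each charge is at most $3\sigma_{j+R_a}\le3\sigma_i/\lambda$. The total is at most $30R\rho^2T\sigma_i/\lambda=2\sigma_i$.
\end{proof}

\begin{lemma}\label{lem:no}
If the system is sound, then any $k$ tours of length at most $B$ visit at most a $(1-1/e+10\eta)$ fraction of the customers.
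\end{lemma}
\begin{proof}
\textbf{Legs.} Direct a leg of type $i$ away from the depot. The excess of a traversed edge is its length minus the increase in $\phi$. Excesses are nonnegative and sum to at most $2\sigma_i$. The leg stays in stages $1,\dots,i$. Consider a stage $j\le\min\{i,m\}$.

By \eqref{eq:scales} we have $u_j>2\sigma_i$, so the leg never moves backward in this stage and uses no rung of level $0$. If $i-j\ge R$, the entry fee exceeds $2\sigma_i$, and the leg takes the bypass. Otherwise it has some level $a$. A rung of level $a'$ with $1\le a'<a$ has length $3\sigma_{j+R_{a'}}\ge3\sigma_i>2\sigma_i$ and cannot be used. So the leg visits only what one level-$a$ server can serve.

Let $k_{j,a}$ be the number of legs of level $a$ in stage $j$, and let $c_j=\frac1M\sum_a k_{j,a}/n_a$. A leg has level $a$ in at most $n_a/n_1$ stages, so $\sum_{j\le m}k_{j,a}\le2kn_a/n_1=(m+R)n_a$. Therefore $\avg_{j\le m}c_j\le1+\eta$. By soundness and concavity, the fraction of customers visited by legs is at most
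\[
\avg_{j\le m}\,(1-e^{-c_j}+8\eta)\ \le\ 1-e^{-1-\eta}+8\eta\ \le\ 1-1/e+9\eta.
\]

\textbf{Middle parts.} The middle part of a tour of type $i$ has length at most $2\sigma_i$. By \eqref{eq:scales} it cannot enter stage $i$, so it stays in stage $i+1$, and it visits customers only if $i<m$. Call the vertices of one $1$-block in one service layer a \emph{group}. Every edge entering a group of this stage has length at least $u_{i+1}$, so by \eqref{eq:scales} the middle part visits at most $12\rho T$ groups. By Definition \ref{def:system}, each has at most $N/(Mn_1T)$ customers. The fraction visited by all middle parts is thus at most
\[
\frac{k\cdot12\rho N/(Mn_1)}{m\rho N}=\frac{6(m+R)}{Mm}\le\frac{12}M\le\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:doubling}
The shortest path metric of the graph, restricted to any vertex subset, has doubling dimension at most $8$.
\end{lemma}
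\begin{proof}
Map a vertex $v$ to $(\phi(v),y(v))$, where $y(v)$ is the total length of the rungs from the first vertex of its layer to $v$, and $y=0$ at junctions. In stage $j$ we have $0\le y\le\rho u_j$. Let $d_\infty$ be the $\ell_\infty$ distance between images. We claim $d_\infty\le d\le3d_\infty$.

Lane edges inside a run preserve $y$, and all other lane edges of stage $j$ have length at least $\rho u_j$. So every edge is at least as long as the $d_\infty$ distance of its ends, which gives the first inequality.

Two vertices in the same run or layer have $d\le2d_\infty$. For any other pair $v,w$ with $\phi(v)<\phi(w)$, walk forward from $v$ to the layer or junction of $w$. This costs at most $2(\phi(w)-\phi(v))$, including entry fees. If $w$ is in a layer of stage $j$, continue along rungs, which costs at most $\rho u_j\le\phi(w)-\phi(v)$. This proves the claim.

A ball of radius $2r$ maps into a square of side $4r$. Divide it into $144$ squares of side $r/3$. The vertices in one small square are within distance $r$ of each other, and $144<2^8$.
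\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identical}]
Take $\eta\le\eps/10$. Lemmas \ref{lem:yes} and \ref{lem:no} give the gap.

For (a), use the system of Lemma \ref{lem:sparse}. Then $J$ is constant, so all lengths are polynomially bounded integers. Restrict the metric to the customers and the depot, and apply Lemma \ref{lem:doubling}.

For (b), use the system of Lemma \ref{lem:fixed}, with the lexicographic order of the lanes at every step. Each stage $j\le m$ is then a grid, with one junction joined to its first column, one joined to its last column, and an edge between the two junctions. This is planar, and the stages meet only at cut vertices. Here $J$ is polynomial, so the graph has polynomial size and its lengths have polynomially many bits.
\end{proof}

\section{QPTAS for TOP on Graphs of Bounded Treewidth}
We turn to Theorem \ref{thm:tw}. We show that some near-optimal solution can be described by few distinct lengths at every node of a decomposition, and then search over such descriptions.

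We may assume $k\le n$, by keeping the largest budgets. Set to zero the prize of each vertex that no vehicle can visit, so that the largest prize $\pi_{\max}$ is at most $\opt$. Replacing $\pi(v)$ by $\lfloor n\pi(v)/(\eps\pi_{\max})\rfloor$ loses at most $\eps\cdot\opt$ in the original units, and makes the prizes integers with sum at most $n^2/\eps$.

Next we move the prizes to edges. Multiply all lengths by $n+1$, give each vertex a loop of length $1$ that carries its prize, and replace each budget $B_i$ by $(n+1)B_i+n$. This instance is equivalent, and we still write $B$ for its largest budget.

By Bodlaender and Hagerup \cite{BH}, we can compute a binary tree decomposition of width at most $3\omega+2$ and depth $O(\log n)$. Assign each edge to a bag containing its ends, and hang the edges of each bag below it as the leaves of a balanced binary tree. Split nodes with three children, delete subtrees without edges, and suppress nodes with one child. The result is a binary tree with $h=O(\log n)$ levels whose leaves are the edges of $G$.

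For a node $\beta$, let $E_\beta$ be the set of edges below it. Let $\partial\beta$ consist of $s$, $t$, and the vertices incident to both $E_\beta$ and $E\setminus E_\beta$. Apart from $s$ and $t$ these vertices lie in one bag, so $|\partial\beta|\le3\omega+5$.

\subsection{Structure Theorem}
\begin{definition}
A \textbf{piece} at a node $\beta$ has a \textbf{label} $(x,z,\ell)$, where the integer $\ell$ is its \textbf{allowance}. If $\beta$ is a leaf, the piece is one traversal of its edge from $x$ to $z$, and $\ell$ is at least the length of that edge. Otherwise $x,z\in\partial\beta$, and the piece is a nonempty sequence of pieces at the children of $\beta$ that join end to end from $x$ to $z$ and whose allowances sum to at most $\ell$.

A \textbf{plan} is a family of pieces at the root with labels of the form $(s,t,\ell)$, assigned to distinct vehicles whose budgets are at least the allowances. Its \textbf{value} is the total prize of the edges it traverses.
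\end{definition}

A piece expands into a walk no longer than its allowance. So a plan gives a feasible solution of at least its value, where unused vehicles take a shortest path. Conversely, an optimal solution gives a plan of value $\opt$: the pieces at $\beta$ are the maximal subwalks of the routes inside $E_\beta$, with their lengths as allowances.

\begin{theorem}[\textbf{Structure Theorem}]\label{thm:structure}
There is a plan of value at least $(1-\eps)\opt$ in which the pieces at each node have at most $\Gamma=O(\omega^2\log^2(n/\eps)/\eps)$ distinct labels.
\end{theorem}
\begin{proof}
Start with a plan of value $\opt$, and mark one traversal of each edge it uses. The \emph{credit} of a piece is the total prize of the marked traversals in it. We never create new marks, so the value of the plan is always at least its total credit. Let $g=\lceil4h/\eps\rceil$, and process the levels of the tree from the bottom up.

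At a node $\beta$, put two pieces in the same \emph{bucket} if they have the same ordered pair of ends, and their current credits are both $0$ or lie in the same interval $[2^{j-1},2^j)$. There are $O(\omega^2\log(n/\eps))$ buckets. Leave each bucket with at most $g$ pieces as it is. In a bucket with $r>g$ pieces, list them as $P_1,\dots,P_r$ with allowances $\ell_1\le\dots\le\ell_r$, and let $q=\lceil r/g\rceil\le2r/g$. Make the following replacements simultaneously.
\begin{itemize}
\item For $i>q$, put $P_{i-q}$, with its marks, in the place of $P_i$. Give it allowance $\ell_{i'}$, where $i'=(\lceil i/q\rceil-1)q$.
\item For $i\le q$, put an unmarked copy of $P_1$, with allowance $\ell_1$, in the place of $P_i$.
\end{itemize}
Since $i-q\le i'<i$, each new piece has enough allowance for its contents. No place receives a larger allowance than it had. So we still have a plan.

The bucket now uses only the allowances $\ell_1,\ell_q,\ell_{2q},\dots,\ell_{(\lceil r/q\rceil-1)q}$, and there are at most $g$ of these. At the descendants of $\beta$, pieces were only moved, copied, or deleted, so no new label appears there.

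The only marks lost are those in $P_{r-q+1},\dots,P_r$. Credits within a bucket differ by a factor of at most $2$, so the loss is at most a fraction $2q/r\le4/g$ of the credit of the bucket. Nodes on one level have disjoint edge sets. Hence each level loses at most $(4/g)\opt$, and all levels together lose at most $\eps\cdot\opt$.
\end{proof}

\subsection{Dynamic Program}
A \emph{profile} is a multiset of at most $kB$ labels, with allowances in $[B]$ and at most $\Gamma$ distinct labels. At any node of a plan the allowances are positive and sum to at most $kB$. So in the plan of Theorem \ref{thm:structure}, the labels at each node form a profile.

Call profiles $(Y,Y_1,Y_2)$ \emph{consistent} if the labels of $Y_1$ and $Y_2$ can be partitioned into nonempty sequences, one for each label $(x,z,\ell)$ of $Y$, such that this sequence joins end to end from $x$ to $z$ and has total allowance at most $\ell$.

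Let $\mathbf A[\beta,Y]$ be the largest prize traversed by a family of pieces at $\beta$ whose labels form $Y$, and whose labels at every descendant of $\beta$ form a profile. At a leaf, this is $0$ if $Y$ is empty. If $Y$ is nonempty, it is the prize of the edge when all labels are valid for that edge, and $-\infty$ otherwise. For a node with children $\beta_1,\beta_2$,
\[
\mathbf A[\beta,Y]=\max\bigl\{\mathbf A[\beta_1,Y_1]+\mathbf A[\beta_2,Y_2]:(Y,Y_1,Y_2)\text{ is consistent}\bigr\}.
\]
The recurrence is correct because $E_{\beta_1}$ and $E_{\beta_2}$ are disjoint, and because whether pieces can be joined depends only on their labels.

At the root we take the best profile whose labels have the form $(s,t,\ell)$ and can be assigned to distinct vehicles. Sorting the allowances and the budgets decides this. By Theorem \ref{thm:structure}, the value obtained is at least $(1-\eps)\opt$.

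\subsection{Checking Consistency and Time Complexity}
To test consistency, build the sequences one label at a time. A state records the unused parts of $Y$, $Y_1$, and $Y_2$. If a sequence is open, the state also records its current vertex, its target, and its remaining allowance. There are three kinds of moves:
\begin{itemize}
\item open a label of $Y$, together with a first label from $Y_1$ or $Y_2$ that fits;
\item append a label from $Y_1$ or $Y_2$ that starts at the current vertex and fits in the remaining allowance;
\item close a sequence that is at its target.
\end{itemize}
The triple is consistent exactly when the state with nothing unused and no open sequence is reachable.

There are at most $n^2B$ labels, so the numbers of profiles and of states are both $(nB)^{O(\Gamma)}$. The total time is therefore $(nB)^{O(\Gamma)}$. Replacing $\eps$ by $\eps/2$, to account for the rounding of the prizes, proves Theorem \ref{thm:tw}.

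\section{Extension to Doubling and Minor-Free Metrics with Relaxed Budgets}
Theorem \ref{thm:aug} follows from Theorem \ref{thm:tw} and the following embeddings, due to Talwar for doubling metrics and to Cohen-Addad et al.\ for minor-free graphs.

\begin{lemma}[\cite{Talwar,CLPP}]\label{lem:embed}
Let $d$ be an $n$-point metric of aspect ratio $\Phi$ that has bounded doubling dimension or is the shortest path metric of a graph excluding a fixed minor. For fixed $\delta>0$, one can sample in polynomial time a weighted graph $H$ containing the points, of treewidth $(\log(n\Phi)/\delta)^{O(1)}$, such that $d_H(u,v)\ge d(u,v)$ and $\EE\,d_H(u,v)\le(1+\delta)d(u,v)$ for all $u,v$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:aug}]
Assume $\eps\le1/2$ and $B>0$. We may take each optimal route to be a concatenation of at most $n$ shortest paths. Delete all vertices farther than $B$ from $s$, and all edges longer than $B$ in the graph case.

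We first make the aspect ratio polynomial. In a graph, raise every edge length to at least $\eps B/n^2$. In a doubling metric, take a maximal set of points with pairwise distances above $\eps B/n$, and move every point, with its prize, to its nearest point in this set. Either change lengthens an optimal route by at most $2\eps B$. Any walk in the new instance can be converted back, with the same prize, at an extra length of at most $4\eps B$.

Sample $H$ with $\delta=\eps^2$. The increase in the length of an optimal route is nonnegative and has mean at most $2\eps^2B$. By Markov's inequality it exceeds $\eps B$ with probability at most $2\eps$. Round the lengths of $H$ up to positive multiples of $\eps B/(n|V(H)|)$, which adds at most $\eps B$ to each route. Attribute each collected prize to one optimal route. Then, with budget $(1+4\eps)B$, the optimum in $H$ has expectation at least $(1-2\eps)\opt$.

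If $s$ and $t$ are farther apart in $H$ than this budget, return shortest paths. Otherwise apply Theorem \ref{thm:tw}. In the rounding unit the budget is polynomial, and a tree decomposition of polylogarithmic width can be found in quasi-polynomial time, so the whole algorithm takes quasi-polynomial time. Since $d_H\ge d$, the walks found give walks of length at most $(1+8\eps)B$ in the input, with expected prize at least $(1-3\eps)\opt$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Conclusion}
The factor $1-1/e$ lost in passing from one vehicle to a team is unavoidable for heterogeneous vehicles in the plane, and for identical vehicles in doubling metrics and planar graphs. In quasi-polynomial time it can be avoided when the treewidth is bounded and the budgets are quasi-polynomial, or, for identical vehicles, when the budget is slightly relaxed.

Our lower bounds do not cover identical vehicles with an exact budget in the Euclidean plane, or in planar graphs with polynomially bounded lengths, and these cases remain open. In general metrics there is still a gap between the ratio $1-e^{-1/2}-\eps$ and the bound $1-1/e$. We also do not know whether Theorem \ref{thm:tw} can be improved to a PTAS.

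\end{document}
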